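\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[font=small,margin=30pt]{caption}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indicator}{\mathbf{1}}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of risk reversal\\ for constrained least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
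A correct convex constraint never increases the squared error of least squares relative to using no constraint. Al-Ghattas (2026) showed that this comparison does not extend to two nested constraints. In the Gaussian sequence model, the smaller set can give the larger risk, both at a fixed parameter and in the worst case.

We give a short, self-contained proof of these theorems. The original example compares a right triangle with its hypotenuse, and we complete the triangle to a rectangle. On one side of the hypotenuse, projecting onto the triangle is the same as projecting onto the hypotenuse. On the other side, it is the same as projecting onto the rectangle, which clips each coordinate. The exact risks and both noise limits follow from this identity. Worst-case reversal then follows by comparing the triangle with the rectangle, with no uniform convergence argument and no numerical evaluation.

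The same proof covers radial noise and power losses. The exact formula also shows that the risk difference changes sign at most once as the noise grows, a pattern previously observed in plots.
\end{abstract}

\section{Introduction}

Prior knowledge about a parameter is often expressed as a convex constraint and used by projecting the data onto it. Projection brings the data closer to every feasible point, so one valid constraint can only reduce the squared error. It is tempting to conclude that a stronger valid constraint must reduce it further.

\citet{alghattas2026} showed that this conclusion is false and named the failure \emph{risk reversal}. The example is a segment inside a triangle. Its analysis, however, takes several separate steps: a region-by-region Gaussian integration, a conic calculation for small noise, a limit theorem for large noise, and a uniform version of that limit for the worst case.

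We replace these steps with one description of the projection onto the triangle and a one-sided bound for a rectangle. The proofs use only calculus and bounded convergence.

\subsection{Problem setup}

We observe $Y=\theta^\star+\sigma Z$, where $Z\sim N(0,I_d)$, $\sigma>0$, and $\theta^\star$ belongs to a compact convex set $\Theta\subseteq\R^d$. The least squares estimator (LSE) is the point $\Pi_\Theta(Y)$ of $\Theta$ nearest to $Y$. Its risk at $\theta\in\Theta$ is
\[
R_\sigma(\theta;\Theta):=\E\|\Pi_\Theta(\theta+\sigma Z)-\theta\|^2 .
\]
Two nested sets exhibit risk reversal if the smaller has strictly larger risk at a common point. They exhibit worst-case reversal if the smaller has strictly larger maximal risk, each maximum being taken over the set in question. Throughout, $d=2$, and $\phi$ and $\Phi$ denote the standard normal density and distribution function.

\subsection{Risk reversal: the explicit example}\label{sec:example}

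\begin{example}[Running example]
For $c>0$, put
\[
a:=1/c,\qquad \ell:=\sqrt{1+a^2},\qquad \vartheta:=\arctan a .
\]
With $v_1=(0,0)$, $v_2=(a,1)$ and $v_3=(0,1)$, define
\[
\Theta_S:=\conv(v_1,v_2)\ \subsetneq\ \Theta_L:=\conv(v_1,v_2,v_3)\ \subsetneq\ \Theta_B:=[0,a]\times[0,1].
\]
Thus $\ell$ is the length of the hypotenuse of $\Theta_L$, and $\vartheta$ is the angle at $v_1$. The true parameter is $\theta^\star=v_1=0$, and we write
\[
D(\sigma):=R_\sigma(0;\Theta_S)-R_\sigma(0;\Theta_L).
\]
\end{example}

The segment and the triangle are those of \citet{alghattas2026}. The rectangle is the added ingredient. Our first statement is Theorem~1.1 of that paper.

\begin{theorem}[Al-Ghattas]\label{thm:main}
Let $c>0$. For every $\sigma>0$, both $R_\sigma(0;\Theta_S)$ and $R_\sigma(0;\Theta_L)$ have closed forms, given in Proposition~\ref{prop:exact}. Furthermore:
\begin{enumerate}
\item[\textup{(i)}] As $\sigma\to0^+$,
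\[
D(\sigma)=-\frac{\sigma^2}{\pi}\arctan\frac1c+o(\sigma^2).
\]
Hence $D(\sigma)<0$ for all sufficiently small $\sigma$.
\item[\textup{(ii)}] As $\sigma\to\infty$,
\[
D(\sigma)\to g(c):=\frac1{4c^2}-\frac{1+c^2}{2\pi c^2}\arctan\frac1c .
\]
The limit is positive for $c<1$, zero for $c=1$, and negative for $c>1$. Hence, for all sufficiently large $\sigma$, we have $D(\sigma)>0$ if $c<1$ and $D(\sigma)<0$ if $c>1$.
\end{enumerate}
\end{theorem}

The results stated here and in Section~\ref{sec:risk} are proved in Section~\ref{sec:proofs}.

\subsection{Risk reversal: the worst case}\label{sec:worst}

Theorem~1.2 of \citet{alghattas2026} asserts that some pair of nested compact convex sets exhibits worst-case reversal at all sufficiently large noise levels. The triangle and its rectangle form such a pair.

\begin{theorem}\label{thm:worst}
Let $c>1$. There is $\sigma_1<\infty$ such that, for every $\sigma>\sigma_1$,
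\[
\sup_{\theta\in\Theta_L}R_\sigma(\theta;\Theta_L)>\sup_{\theta\in\Theta_B}R_\sigma(\theta;\Theta_B).
\]
\end{theorem}

\begin{remark}[One mechanism for both theorems]
The risk of the segment at $0$ tends to $\ell^2/2$ as $\sigma\to\infty$. The risk of the rectangle is at most $\ell^2/2$, at every parameter and every noise level. The triangle lies between these two sets, and its risk at $0$ tends to $\ell^2/2-g(c)$. If $g(c)>0$, the triangle beats the segment. If $g(c)<0$, it loses to the rectangle even in the worst case. For example, $c=\sqrt3$ gives the limit $25/36$ for the triangle and the bound $24/36$ for the rectangle.
\end{remark}

\subsection{Risk reversal for radial noise and power losses}\label{sec:radial}

Let $W$ be a rotation-invariant random vector in $\R^2$ with $\P(W=0)=0$. For $\eta\ge1$, set
\[
R^{(\eta)}_\sigma(\theta;\Theta):=\E\|\Pi_\Theta(\theta+\sigma W)-\theta\|^\eta .
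\]
The choice $W=Z$, $\eta=2$ gives $R_\sigma$. If $W$ has a density that decreases strictly in $\|w\|$, then maximizing the likelihood means minimizing distance, so the LSE is still the constrained maximum likelihood estimator. The next result contains Theorems~2.12 and~2.13 of \citet{alghattas2026}, whose normalizing factor $1/\eta$ does not affect comparisons.

\begin{theorem}\label{thm:radial}
For each $\eta>1$ there is $c_\eta\in(0,1]$, with $c_\eta=1$ when $\eta\ge2$, such that the following hold for every $W$ as above.
\begin{enumerate}
\item[\textup{(i)}] If $c<c_\eta$, then $R^{(\eta)}_\sigma(0;\Theta_S)>R^{(\eta)}_\sigma(0;\Theta_L)$ for all sufficiently large $\sigma$.
\item[\textup{(ii)}] If $c>1/c_\eta$, then $\sup_{\theta\in\Theta_L}R^{(\eta)}_\sigma(\theta;\Theta_L)>\sup_{\theta\in\Theta_B}R^{(\eta)}_\sigma(\theta;\Theta_B)$ for all sufficiently large $\sigma$.
\end{enumerate}
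\end{theorem}

\subsection{Related literature}

\citet{chatterjee2014} characterized the risk of the LSE over a general closed convex set up to lower-order terms. Its worst-case behavior is studied by \citet{prasadan2025} and \citet{aolaritei2025}, among others. For small noise, \citet{oymak2016} identified the leading coefficient of the risk as the statistical dimension of the tangent cone, which is monotone under inclusion \citep{amelunxen2014}. \citet{freyberger2026} give an example in which projection onto an orthant increases risk, but under a quadratic loss different from the one defining the projection. We use none of these results.

\subsubsection{The argument of Al-Ghattas}

The only earlier proofs we know are those of \citet{alghattas2026}. There, the exact risk of the triangle is assembled from seven regions, using tabulated Gaussian integrals. The small-noise expansion uses the theorem of Oymak and Hassibi and conic intrinsic volumes. The large-noise expansion uses a general theorem on convergence to exposed faces. Two worst-case examples are given: a pair of triangles, verified numerically, and a segment inside a flat isosceles triangle. Both rely on uniform convergence of the risk, proved with the Arzel\`a--Ascoli theorem.

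We retain several ideas from that paper: the running example, the clipping formula and rotated coordinates for the segment, the reading of the limiting risk as an average over vertices, and the use of convexity to maximize such an average. What we add is the reduction of the triangle to the rectangle (Lemma~\ref{lem:proj}) and the use of the rectangle as the larger constraint (Lemma~\ref{lem:box}). The first reduces the exact risk to a single one-dimensional integral. The second makes a limit at one point enough for the worst case. That paper also develops limit theorems for arbitrary convex sets, which we neither need nor reprove.

\section{Risk of the least squares estimator}\label{sec:risk}

\subsection{The projection onto the triangle}

Write $[t]_b:=\min\{\max\{t,0\},b\}$ for $t$ clipped to $[0,b]$. The vectors $e:=(a,1)/\ell$ and $n:=(-1,a)/\ell$ form an orthonormal basis, with $e$ along the hypotenuse. Note that $\inp{y,n}=(ay_2-y_1)/\ell$.

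\begin{lemma}\label{lem:proj}
For every $y\in\R^2$,
\[
\Pi_{\Theta_L}(y)=
\begin{cases}
\Pi_{\Theta_S}(y)=[\inp{y,e}]_\ell\,e, & y_1\ge ay_2,\\[3pt]
\Pi_{\Theta_B}(y)=([y_1]_a,[y_2]_1), & y_1\le ay_2.
\end{cases}
\]
\end{lemma}

Figure~\ref{fig:proj} illustrates the two cases.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,font=\small]
\begin{scope}
\fill[gray!15] (0,0)--(1.6,1)--(1.05,1.88)--(-0.55,0.88)--cycle;
\draw[gray] (-0.55,0.88)--(0,0) (1.6,1)--(1.05,1.88);
\filldraw[fill=blue!20,thick] (0,0)--(1.6,1)--(0,1)--cycle;
\node[below] at (0,0) {$v_1$};
\node[right] at (1.6,1) {$v_2$};
\node[above] at (0.15,1) {$v_3$};
\node at (0.4,0.68) {$\Theta_L$};
\draw[->,dashed] (1.36,-0.04)--(0.96,0.6);
\fill (1.36,-0.04) circle (0.8pt) node[right] {$y$};
\end{scope}
\begin{scope}[shift={(3.2,0)}]
\filldraw[fill=gray!15,draw=gray] (0,0) rectangle (1.6,1);
\filldraw[fill=blue!20,thick] (0,0)--(1.6,1)--(0,1)--cycle;
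\node[below] at (0,0) {$v_1$};
\node[right] at (1.6,1) {$v_2$};
\node[left] at (0,1) {$v_3$};
\node at (0.4,0.68) {$\Theta_L$};
\node at (1.25,0.28) {$\Theta_B$};
\draw[->,dashed] (0.9,1.6)--(0.9,1);
\fill (0.9,1.6) circle (0.8pt) node[right] {$y$};
\end{scope}
\end{tikzpicture}
\caption{The triangle is contained in two products of intervals. For $y$ below the line through $v_1$ and $v_2$, the nearest point of the half-strip lies in the triangle (left). For $y$ above that line, the nearest point of the rectangle does (right).}
\label{fig:proj}
\end{figure}

\subsection{Finite noise}

For $b>0$, $h\ge0$ and $k\in\R$, define
\[
J_\sigma(b,k):=\E\bigl([\sigma Z_1]_b^2\,\Phi(kZ_1)\bigr),
\qquad
Q(h,k):=\int_h^\infty\phi(z)\Phi(kz)\,dz .
\]
Each side of the triangle contributes one value of $J_\sigma$ to the risk. As in \citet{alghattas2026}, the closed form involves the function of \citet{owen1956},
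\[
T(h,k):=\frac1{2\pi}\int_0^k\frac{\exp\{-(1+x^2)h^2/2\}}{1+x^2}\,dx,
\qquad T(0,k)=\frac{\arctan k}{2\pi}.
\]

\begin{proposition}\label{prop:exact}
For all $c,\sigma>0$,
\begin{equation}\label{eq:risks}
R_\sigma(0;\Theta_S)=2J_\sigma(\ell,0),
\qquad
R_\sigma(0;\Theta_L)=J_\sigma(\ell,0)+J_\sigma(a,-c)+J_\sigma(1,a).
\end{equation}
Moreover, $Q(h,k)=\frac12\Phi(-h)+T(h,k)$, and with $h=b/\sigma$,
\begin{equation}\label{eq:J}
\frac{J_\sigma(b,k)}{\sigma^2}
=Q(0,k)+(h^2-1)Q(h,k)-h\phi(h)\Phi(kh)
+\frac{k\bigl(1-\exp\{-(1+k^2)h^2/2\}\bigr)}{2\pi(1+k^2)} .
\end{equation}
\end{proposition}

\subsection{Diverging noise}

The next two lemmas involve no Gaussian integrals. They are no harder for the general risk of Section~\ref{sec:radial}, so we state them for any such $W$ and any $\eta\ge1$.

\begin{lemma}\label{lem:limit}
As $\sigma\to\infty$,
\[
R^{(\eta)}_\sigma(0;\Theta_S)\to\frac{\ell^\eta}2,
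\qquad
R^{(\eta)}_\sigma(0;\Theta_L)\to\ell^\eta\Bigl(\frac14+\frac{\vartheta}{2\pi}\Bigr)+\frac14 .
\]
\end{lemma}

\subsection{Worst-case risk}

Worst-case reversal needs a lower bound for the smaller set and an upper bound for the larger one. Only the upper bound must hold at every parameter, and for a rectangle it holds before any limit is taken.

\begin{lemma}\label{lem:box}
For every $\sigma>0$ and $\theta\in\Theta_B$,
\[
R^{(\eta)}_\sigma(\theta;\Theta_B)\le\frac{a^\eta+1+\ell^\eta}{4}.
\]
In particular, $R_\sigma(\theta;\Theta_B)\le\ell^2/2$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of results in Section~\ref{sec:risk}}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
In orthonormal coordinates, projection onto a product of intervals clips each coordinate. This gives the formulas for $\Pi_{\Theta_S}$ and $\Pi_{\Theta_B}$, for all $y$. Also, if the projection of $y$ onto a closed convex superset of $\Theta_L$ lies in $\Theta_L$, then it equals $\Pi_{\Theta_L}(y)$.

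Suppose $y_1\ge ay_2$, that is, $\inp{y,n}\le0$. The half-strip $\{se+tn:0\le s\le\ell,\ t\ge0\}$ contains $v_1=0$, $v_2=\ell e$ and $v_3=(e+an)/\ell$, so it contains $\Theta_L$. The projection of $y$ onto it is $[\inp{y,e}]_\ell\,e\in\Theta_L$.

Suppose $y_1\le ay_2$. Clipping is monotone, so $[y_1]_a\le[ay_2]_a=a[y_2]_1$. Hence $\Pi_{\Theta_B}(y)$ lies in $\{x\in\Theta_B:x_1\le ax_2\}=\Theta_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The variables $X=\inp{Z,e}$ and $X'=\inp{Z,n}$ are independent standard normals. Thus $R_\sigma(0;\Theta_S)=\E\bigl([\sigma X]_\ell^2\bigr)=2J_\sigma(\ell,0)$. The events $\{X'>0\}$, $\{Z_2>cZ_1\}$ and $\{Z_1<aZ_2\}$ coincide, so Lemma~\ref{lem:proj} gives
\[
R_\sigma(0;\Theta_L)
=\E\bigl([\sigma X]_\ell^2\,\indicator\{X'\le0\}\bigr)
+\E\bigl([\sigma Z_1]_a^2\,\indicator\{Z_2>cZ_1\}\bigr)
+\E\bigl([\sigma Z_2]_1^2\,\indicator\{Z_1<aZ_2\}\bigr).
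\]
In each term, condition on the variable being clipped. The indicators become $\Phi(0)$, $\Phi(-cZ_1)$ and $\Phi(aZ_2)$, which proves \eqref{eq:risks}.

For the remaining claims we need only the elementary integral
\begin{equation}\label{eq:elem}
\int_h^\infty z\phi(z)\phi(kz)\,dz=\frac{\exp\{-(1+k^2)h^2/2\}}{2\pi(1+k^2)} .
\end{equation}
The left side is $\partial_kQ(h,k)$ and the right side is $\partial_kT(h,k)$. Since $Q(h,0)=\frac12\Phi(-h)$ and $T(h,0)=0$, the formula for $Q$ follows. Finally, with $h=b/\sigma$,
\[
\frac{J_\sigma(b,k)}{\sigma^2}=h^2Q(h,k)+\int_0^hz^2\phi(z)\Phi(kz)\,dz .
\]
Integrating by parts with $z\phi(z)=-\phi'(z)$ turns the last integral into
\[
-h\phi(h)\Phi(kh)+Q(0,k)-Q(h,k)+k\int_0^hz\phi(z)\phi(kz)\,dz,
\]
and \eqref{eq:elem} gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
The direction of $W$ is uniform, and $[\sigma t]_b\to b\,\indicator\{t>0\}$ as $\sigma\to\infty$. So $\Pi_{\Theta_S}(\sigma W)$ tends to $v_2$ on the half-plane $\{\inp{W,e}>0\}$ and to $0$ elsewhere. By Lemma~\ref{lem:proj}, outside a null set, $\Pi_{\Theta_L}(\sigma W)$ tends
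\begin{itemize}
\item to $v_2$ on the quarter-plane $\{\inp{W,n}<0<\inp{W,e}\}$ and on the wedge $\{0<W_1<aW_2\}$, whose angle is $\vartheta$;
\item to $v_3$ on the quadrant $\{W_1<0<W_2\}$;
\item to $0$ elsewhere.
\end{itemize}
Since $\|v_2\|=\ell$ and $\|v_3\|=1$, bounded convergence gives both limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $V:=(a\indicator\{W_1>0\},\indicator\{W_2>0\})$, which is uniform on the four corners of $\Theta_B$. Each coordinate of $\Pi_{\Theta_B}(\theta+\sigma W)$ lies between the corresponding coordinates of $\theta$ and $V$. Hence
\[
R^{(\eta)}_\sigma(\theta;\Theta_B)\le\E\|V-\theta\|^\eta .
\]
The right side is convex in $\theta$ and equals $(a^\eta+1+\ell^\eta)/4$ at each corner, so it is at most this value on $\Theta_B$.
\end{proof}

\subsection{Proofs of results in Sections~\ref{sec:example}--\ref{sec:radial}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
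The closed forms are \eqref{eq:risks} and \eqref{eq:J}. They give
\begin{equation}\label{eq:D}
D(\sigma)=J_\sigma(\ell,0)-J_\sigma(a,-c)-J_\sigma(1,a).
\end{equation}

(i) Let $h\to\infty$ in \eqref{eq:J}. Since $0\le Q(h,k)\le\Phi(-h)$,
\[
\frac{J_\sigma(b,k)}{\sigma^2}\to\frac14+\frac1{2\pi}\Bigl(\arctan k+\frac{k}{1+k^2}\Bigr)
\qquad\text{as }\sigma\to0^+ .
\]
In \eqref{eq:D} the fractions $k/(1+k^2)$ for $k=-c$ and $k=a=1/c$ cancel. Using $\arctan c=\pi/2-\vartheta$, we obtain
\[
\frac{D(\sigma)}{\sigma^2}\to\frac14-\frac{\vartheta}{2\pi}-\Bigl(\frac14+\frac{\vartheta}{2\pi}\Bigr)=-\frac\vartheta\pi .
\]

(ii) Lemma~\ref{lem:limit} with $\eta=2$ gives
\[
D(\sigma)\to\frac{a^2}4-\frac{\ell^2\vartheta}{2\pi}=g(c).
\]
Put $u:=2\vartheta-\pi/2\in(-\pi/2,\pi/2)$. Then $a^2=\ell^2\sin^2\vartheta=\ell^2(1+\sin u)/2$, so
\[
g(c)=\frac{\ell^2}8\Bigl(\sin u-\frac{2u}\pi\Bigr).
\]
The sine is odd and strictly concave on $[0,\pi/2]$, so this expression has the sign of $u$ (Jordan's inequality). That is the sign of $1-c$.
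\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
For $c>1$ we have $g(c)<0$. By Lemma~\ref{lem:limit}, $R_\sigma(0;\Theta_L)\to\ell^2/2-g(c)>\ell^2/2$. By Lemma~\ref{lem:box}, for all sufficiently large $\sigma$,
\[
\sup_{\theta\in\Theta_L}R_\sigma(\theta;\Theta_L)\ge R_\sigma(0;\Theta_L)>\frac{\ell^2}2\ge\sup_{\theta\in\Theta_B}R_\sigma(\theta;\Theta_B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Let $\Delta_\eta(x):=2x/\pi-\sin^\eta x$. Since $a=\ell\sin\vartheta$ and $1=\ell\cos\vartheta$, Lemma~\ref{lem:limit} gives, as $\sigma\to\infty$,
\begin{align*}
R^{(\eta)}_\sigma(0;\Theta_S)-R^{(\eta)}_\sigma(0;\Theta_L)&\to\frac{\ell^\eta}4\,\Delta_\eta(\arctan c),\\
R^{(\eta)}_\sigma(0;\Theta_L)-\frac{a^\eta+1+\ell^\eta}4&\to\frac{\ell^\eta}4\,\Delta_\eta\Bigl(\arctan\frac1c\Bigr).
\end{align*}
By Lemma~\ref{lem:box}, both claims therefore hold with $c_\eta=\tan x_\eta$, provided that $\Delta_\eta>0$ on $(0,x_\eta)$.

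For $\eta=2$, the first limit is $g(c)$, which is positive for $c<1$. Thus $\Delta_2>0$ on $(0,\pi/4)$. For $\eta\ge2$ we have $\Delta_\eta\ge\Delta_2$ there, so we take $x_\eta=\pi/4$. For $1<\eta<2$ we have $\Delta_\eta(x)\ge2x/\pi-x^\eta$, so we take $x_\eta=(2/\pi)^{1/(\eta-1)}<\pi/4$.
\end{proof}

\section{Conclusion}

Both forms of risk reversal occur in a single chain of sets: a diagonal, half of a rectangle, and the rectangle. All three projections are clipping operations, which makes the risks easy to compute. For squared error, the large-noise risk of the diagonal equals the uniform bound for the rectangle. The large-noise risk of the triangle at a sharp vertex differs from this value unless the rectangle is a square, and the sign of the difference determines which inclusion is reversed.

The argument is specific to this geometry. It does not address the question, raised by \citet{alghattas2026}, of whether other constraint sets exhibit reversal at higher order as the noise vanishes.

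\appendix
\section*{Supplementary Material}

\section{The risk curves cross at most once}

Plots in \citet{alghattas2026} suggest that $D(\sigma)$ stays positive once it becomes positive. Formula \eqref{eq:D} lets us prove this, and it also settles the sign of $D$ when $c=1$. Nothing above depends on this appendix.

\begin{proposition}
If $c\ge1$, then $D(\sigma)<0$ for every $\sigma>0$. If $c<1$, there is $\sigma_\star\in(0,\infty)$ such that $D(\sigma)<0$ for $\sigma<\sigma_\star$ and $D(\sigma)>0$ for $\sigma>\sigma_\star$.
\end{proposition}

\begin{proof}
Substitute $[\sigma z]_b^2=2\sigma^2b^2\int_0^{1/\sigma}s\,\indicator\{z>bs\}\,ds$ into the definition of $J_\sigma$. Then \eqref{eq:D} becomes
\[
D(\sigma)=2\sigma^2\int_0^{1/\sigma}sG(s)\,ds,
\qquad
G(s):=\ell^2Q(\ell s,0)-a^2Q(as,-c)-Q(s,a).
\]
Here $G(0)=g(c)$, and $G(s)\to0$ as $s\to\infty$.

The Mills ratio has the classical representation
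\[
M(x):=\frac{\Phi(-x)}{\phi(x)}=\int_0^\infty\exp\{-xt-t^2/2\}\,dt,
\]
which shows that it is convex on $\R$. Since $\frac12\phi(\ell s)=M(0)\phi(s)\phi(as)$, differentiation gives
\[
\frac{G'(s)}{\phi(s)\phi(as)}=a^3M(s)+M(-as)-\ell^3M(0).
\]
The right side is convex and tends to $+\infty$ as $s\to\infty$. It is negative at $s=0$, because $a^3+1<\ell(a^2+1)=\ell^3$. It therefore changes sign exactly once on $(0,\infty)$. So $G$ first decreases strictly from $g(c)$ and then increases strictly to $0$.

If $c\ge1$, then $g(c)\le0$. Hence $G<0$ on $(0,\infty)$, and $D<0$.

If $c<1$, then $g(c)>0$, so $G$ is first positive and then negative. The function $r\mapsto\int_0^rsG(s)\,ds$ thus increases from $0$ and then decreases strictly. By Theorem~\ref{thm:main}(i), its limit as $r\to\infty$ is $-\vartheta/(2\pi)<0$. It has exactly one positive zero, and $\sigma_\star$ is the reciprocal of that zero.
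\end{proof}

\begin{thebibliography}{8}

\bibitem[Al-Ghattas(2026)]{alghattas2026}
Omar Al-Ghattas.
\newblock Risk reversal for least squares estimators under nested convex constraints.
\newblock arXiv:2601.16041, 2026.

\bibitem[Amelunxen et~al.(2014)]{amelunxen2014}
Dennis Amelunxen, Martin Lotz, Michael~B. McCoy, and Joel~A. Tropp.
\newblock Living on the edge: Phase transitions in convex programs with random data.
\newblock \emph{Information and Inference}, 3(3):224--294, 2014.

\bibitem[Aolaritei et~al.(2025)]{aolaritei2025}
Liviu Aolaritei, Michael~I. Jordan, Reese Pathak, and Annie Ulichney.
\newblock Revisiting mean estimation over $\ell_p$ balls: Is the MLE optimal?
\newblock arXiv:2506.10354, 2025.

\bibitem[Chatterjee(2014)]{chatterjee2014}
Sourav Chatterjee.
\newblock A new perspective on least squares under convex constraint.
\newblock \emph{The Annals of Statistics}, 42(6):2340--2381, 2014.

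\bibitem[Freyberger and Kappenberg(2026)]{freyberger2026}
Joachim Freyberger and Julius Kappenberg.
\newblock Minimax choice of projection geometry under linear inequality constraints.
\newblock arXiv:2609.32725, 2026.

\bibitem[Owen(1956)]{owen1956}
Donald~B. Owen.
\newblock Tables for computing bivariate normal probabilities.
\newblock \emph{The Annals of Mathematical Statistics}, 27(4):1075--1090, 1956.

\bibitem[Oymak and Hassibi(2016)]{oymak2016}
Samet Oymak and Babak Hassibi.
\newblock Sharp MSE bounds for proximal denoising.
\newblock \emph{Foundations of Computational Mathematics}, 16(4):965--1029, 2016.

\bibitem[Prasadan and Neykov(2025)]{prasadan2025}
Akshay Prasadan and Matey Neykov.
\newblock Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint.
\newblock \emph{IEEE Transactions on Information Theory}, 2025. arXiv:2406.05911.

\end{thebibliography}

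\end{document}
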